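\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=17pt

\title[The least negative Hecke eigenvalue]{The least negative Hecke eigenvalue beyond the logarithm of the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

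\begin{abstract}
Let $n_f$ be the least $n$ for which the Hecke eigenvalue $\lambda_f(n)$ of a newform $f$ of weight $k$ and level $N$ is negative. Lamzouri found forms of squarefree level with $n_f\gg \log (kN)/\log\log (kN)$. We construct many forms of weight $2$ and squarefree level with $n_f\gg \log N\log\log\log N$, which is the analogue of the Graham--Ringrose theorem on the least quadratic non-residue. When the level need not be squarefree, we reach the conjectured maximal order $\log (kN)\log\log (kN)$ in every even weight, and for large $k$ the level may be taken below $k^{\ep}$. Both results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

For an even integer $k\ge 2$ and an integer $N\ge 1$, let $\HH_k^*(N)$ be the set of holomorphic newforms of weight $k$, level $N$ and trivial nebentypus, and put $\HH_k=\HH_k^*(1)$. We normalize the Hecke eigenvalues of $f\in\HH_k^*(N)$ by writing
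$$
f(\tau)=\sum_{n\ge 1}\lambda_f(n)n^{(k-1)/2}e(n\tau),\qquad e(\tau)=e^{2\pi i\tau}.
$$
The function $\lambda_f$ is real and multiplicative. By Deligne's bound and the Hecke relations, each prime $p\nmid N$ has an angle $\theta_f(p)\in[0,\pi]$ with
$$
\lambda_f(p^j)=S_j(\theta_f(p)),\qquad\text{where}\qquad S_j(\theta)=\frac{\sin((j+1)\theta)}{\sin\theta}.
$$
We are interested in large values of
$$
n_f=\min\{n\ge 1:\lambda_f(n)<0\}.
$$
Some authors also require $(n,N)=1$. This can only increase the minimum, so our lower bounds hold under either convention. We write $\log_j$ for the $j$-fold iterated logarithm.

The model for this problem is the least quadratic non-residue modulo a prime $q$. Fridlender and Sali\'e showed that it is infinitely often $\gg\log q$. Graham and Ringrose \cite{GR} passed this threshold with the bound $\gg\log q\log_3q$, and Montgomery \cite{Mo} obtained the presumably optimal bound $\gg \log q\log_2q$ from the generalized Riemann hypothesis (GRH).

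For newforms, Matom\"aki \cite{Ma} proved that $n_f\ll(k^2N)^{3/8}$, and GRH gives $n_f\ll(\log kN)^2$. For squarefree $N$, Kowalski, Lau, Soundararajan and Wu \cite{KLSW} showed that $n_f\ll\log kN$ for almost all $f\in\HH_k^*(N)$. They also showed that the signs of $\lambda_f(p)$, $p\nmid N$, can be prescribed for $p\le c\sqrt{\log (kN)\log_2(kN)}$. The first omega result for $n_f$ itself is due to Lamzouri \cite{La}. For $N=1$, and more generally for squarefree $N$ with $kN$ large, he found many $f\in\HH_k^*(N)$ with
\begin{equation}\label{Eq:Lamzouri}
n_f\gg\frac{\log (kN)}{\log_2(kN)}.
\end{equation}
Ng and Wang \cite{NW} extended this to Maass forms and their symmetric powers. If the signs of the $\lambda_f(p)$ are treated as independent coin tosses, one expects the maximal order of $n_f$ to be
\begin{equation}\label{Eq:Conj}
\log (kN)\log_2(kN).
\end{equation}
This prediction is made in \cite{La} for $N=1$.

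The proofs in \cite{KLSW,La} use the Petersson formula, which controls the average of $\lambda_f(m)$ for $m$ up to a fixed power of $kN$. The product of the primes up to $z$ leaves this range once $z/\log (kN)$ is large, so $\log(kN)$ is a natural barrier for that method. Our first theorem passes the barrier among forms of squarefree level.

\begin{thm}\label{Thm:Main}
Fix $0<c<1/\log 4$. Let $X$ be large in terms of $c$, and let $\nu$ be any completely multiplicative function with values $\pm1$. There are at least
$$
X^{5/6}\exp\left(-\frac{\log X\log_3X}{2\log_2X}\right)
$$
forms $f$ in the union of the sets $\HH_2^*(N)$, with $N\le X$ squarefree, such that
$$
\nu(n)\lambda_f(n)>0\qquad\text{for all } n\le c\log X\log_3X.
$$
In particular, for infinitely many squarefree $N$ there is an $f\in\HH_2^*(N)$ with
$$
n_f>c\log N\log_3N.
$$
\end{thm}

As an omega result, this exceeds \eqref{Eq:Lamzouri} by a factor $\log_2N\log_3N$. The forms come from semistable elliptic curves, whose Frobenius angle at $p$ depends only on the coefficients modulo $p$. We show that the angles at the primes $p\le z$ are independent when one coefficient runs through an interval of length only $\exp(O(z/\log_2z))$.

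The tool for this is the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB} and to Graham and Ringrose \cite{GR}. Wu and Xi \cite{WX} developed it for trace functions, and Pomerance and Shparlinski \cite{PS} used the Graham--Ringrose estimate in a similar way to count pseudosquares. We need an unbounded number of differencing steps, and we keep track of them with Gowers norms. These norms were estimated for trace functions by Fouvry, Kowalski and Michel \cite{FKM}. They also control analogous products over Reed--Solomon codes in work of Nguyen \cite{Ngu}.

If square factors are allowed in the level, we obtain the full order \eqref{Eq:Conj} in every weight.

\begin{thm}\label{Thm:Main2}
Fix $0<c<1/\log4$ and let $X$ be large in terms of $c$. For every even $k\ge2$, there are at least $X^{1/2}$ forms $f\in\bigcup_{N\le X}\HH_k^*(N)$ with
$$
n_f>c\log X\log_2X.
$$
In particular, for each $\ep>0$ and every large even $k$, there is a newform of weight $k$ and level $N\le k^{\ep}$ with $n_f\gg_\ep\log k\log_2k$.
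\end{thm}

The proof uses no information on zeros of $L$-functions beyond the prime number theorem. We twist a canonical Hecke character, in the sense of Rohrlich \cite{Ro}, by ring class characters. We then average over their conductor, in the spirit of the classical existence proofs for good lattice points.

The forms in Theorem \ref{Thm:Main2} have complex multiplication. Given a zero-free half-plane, Montgomery's argument \cite{Mo} shows that twists of level one forms reach the same order.

\begin{thm}\label{Thm:Main3}
Let $1/2\le\Theta<1$, and suppose that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\Theta$. Fix $0<c<(1-\Theta)/\log4$ and let $X$ be large in terms of $c$ and $\Theta$. Then, for all $k$, every $f\in\HH_k$ has a quadratic twist $g$ of level at most $X$ with $n_g>c\log X\log_2X$.
\end{thm}

The hypothesis with $\Theta=7/8$ is part of the main theorem of the recent preprint \cite{OA}. Theorems \ref{Thm:Main} and \ref{Thm:Main2} do not depend on it.

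In all three theorems the construction chooses the level, whereas \eqref{Eq:Lamzouri} holds at each prescribed squarefree level. We prove nothing new for $N=1$ itself, and we do not reach \eqref{Eq:Conj} for squarefree levels with trivial nebentypus. In Remark \ref{Rem:Three} we show that the order $\log k\log_2k$ is attained at the fixed level $3$ if a quadratic nebentypus is allowed.

\section{Preliminary results}

\subsection{Short averages of products of periodic functions}
The symbol $\E$ denotes an average over a finite set. For $d\ge1$, the Gowers norm of $F:\Z/q\Z\to\mathbb R$ is defined by
$$
\|F\|_{U^d}^{2^d}=\E_{x\in\Z/q\Z}\ \E_{h\in(\Z/q\Z)^d}\ \prod_{\omega\in\{0,1\}^d}F(x+\omega\cdot h).
$$
It is a seminorm bounded by $\max|F|$, and $\|F\|_{U^1}=|\E F|$; see \cite[\S11.1]{TV}. It is unchanged when the variable is multiplied by a unit. If $q$ is squarefree and $F_p$ has period $p$ for each $p\mid q$, the Chinese remainder theorem gives
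\begin{equation}\label{Eq:CRT}
\Big\|\prod_{p\mid q}F_p\Big\|_{U^d}=\prod_{p\mid q}\|F_p\|_{U^d}.
\end{equation}
We use the following form of van der Corput differencing.

\begin{lem}\label{Lem:vdC}
Let $F,G_1,\dots,G_d:\Z\to[-1,1]$ have periods $q,q_1,\dots,q_d$ respectively, where $(q,q_1\cdots q_d)=1$. For every integer $T\ge1$,
$$
\Big|\E_{1\le t\le T}F(t)\prod_{i=1}^dG_i(t)\Big|\le\|F\|_{U^d}+\frac{2q(q_1+\dots+q_d)}{T}.
$$
\end{lem}

\begin{proof}
Let $h\in\{0,\dots,q-1\}^d$. Replacing $t$ by $t+\sum_jh_jq_j$ changes the average by at most $2q(q_1+\dots+q_d)/T$. We average over $h$, fix $t$, and put
$$
\Phi(h)=F\Big(t+\sum_jh_jq_j\Big),\qquad g_i(h)=G_i\Big(t+\sum_jh_jq_j\Big).
$$
The function $g_i$ is bounded by $1$ and does not depend on $h_i$. Apply the Cauchy--Schwarz inequality $d$ times. At the $i$-th step we duplicate the variable $h_i$ and discard all copies of $g_i$. This gives
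$$
\Big|\E_h\Phi(h)\prod_ig_i(h)\Big|^{2^d}\le\E_{h^{(0)},h^{(1)}}\prod_{\omega\in\{0,1\}^d}\Phi\big(h_1^{(\omega_1)},\dots,h_d^{(\omega_d)}\big).
$$
Each $q_j$ is a unit modulo $q$. Hence $t+\sum_jh_j^{(0)}q_j$ and the $d$ differences $(h_j^{(1)}-h_j^{(0)})q_j$ are independent and uniformly distributed modulo $q$. The right-hand side therefore equals $\|F\|_{U^d}^{2^d}$.
\end{proof}

In the next proposition, the product of the periods may be as large as $T^{(\kappa+o(1))\log_3T}$.

\begin{prop}\label{Prop:Indep}
Fix $0<\kappa<1/\log2$ and $C\ge1$. There is an $\eta=\eta(\kappa)>0$ with the following property. Let $T$ be a large integer, and let $\PP$ be a set of primes not exceeding $\kappa\log T\log_3T$. For each $p\in\PP$, let $w_p:\Z\to[0,1]$ have period $p$ and mean $\rho_p$, and suppose that
\begin{equation}\label{Eq:Uniform}
\|w_p-\rho_p\|_{U^d}\le Cp^{-1/2^{d+1}}\qquad\text{for all }d\ge1.
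\end{equation}
Let $v:\Z\to[0,1]$ have mean $\bar v$ and a period $r\le T^{3/4}$ with no prime factor in $\PP$. Then
$$
\E_{1\le t\le T}v(t)\prod_{p\in\PP}w_p(t)=\bar v\prod_{p\in\PP}\rho_p+O_{\kappa,C}\left(\exp\left(-\frac{\log T}{(\log_2T)^{1-\eta}}\right)\right).
$$
\end{prop}

\begin{proof}
Choose $0<\eta<1/20$ with $\kappa\log2<(1-2\eta)(1-3\eta)$, and put
$$
z=\kappa\log T\log_3T,\qquad d=\left\lfloor\frac{(1-2\eta)\log_3T}{\log2}\right\rfloor,\qquad P=\prod_{p\in\PP}p.
$$
For $m\mid P$ let $F_m=\prod_{p\mid m}(w_p-\rho_p)$. Then $|F_m|\le1$ and
\begin{equation}\label{Eq:Expand}
\prod_{p\in\PP}w_p=\sum_{m\mid P}F_m\prod_{p\mid P/m}\rho_p.
\end{equation}
This sum has at most $2^{\pi(z)}$ terms, with coefficients in $[0,1]$.

If $m\le T^\eta$, then $vF_m$ has period $rm\le T^{4/5}$. Its mean is $\bar v$ when $m=1$ and is $0$ otherwise. Thus
\begin{equation}\label{Eq:SmallM}
\E_{1\le t\le T}v(t)F_m(t)=\bar v\,\mathbf 1_{m=1}+O(T^{-1/5}).
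\end{equation}

If $m>T^\eta$, choose $q\mid m$ with $T^\eta<q\le zT^\eta$. Group the primes dividing $m/q$ greedily into factors not exceeding $T^{1-2\eta}$. Every factor but the last exceeds $T^{1-2\eta}/z\ge T^{1-3\eta}$. Since $\log P\le(1+o(1))z$, the number of factors is at most
$$
1+\frac{(\kappa+o(1))\log_3T}{1-3\eta}\le d-1.
$$
Adding factors equal to $1$ if necessary, we have $m=qq_1\cdots q_{d-1}$ with $q_i\le T^{1-2\eta}$. Apply Lemma \ref{Lem:vdC} with $F=F_q$, with $G_i=F_{q_i}$ for $i<d$, and with $G_d=v$ and $q_d=r$. By \eqref{Eq:CRT}, \eqref{Eq:Uniform} and the inequality $2^d\le(\log_2T)^{1-2\eta}$, we get
\begin{equation}\label{Eq:LargeM}
\Big|\E_{1\le t\le T}v(t)F_m(t)\Big|\le C^{\pi(z)}\exp\left(-\frac{\eta\log T}{2(\log_2T)^{1-2\eta}}\right)+2dzT^{-\eta}.
\end{equation}
We insert \eqref{Eq:SmallM} and \eqref{Eq:LargeM} into \eqref{Eq:Expand}. The result follows because $\pi(z)\ll\log T\log_3T/\log_2T$.
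\end{proof}

\subsection{Gowers uniformity of Frobenius angles}
For integers $u,a,b$, consider the equation
\begin{equation}\label{Eq:Curve}
E:\quad y^2+xy=x^3+ux^2+ax+b.
\end{equation}
With $\beta=1+4u$, its invariants are given by
\begin{equation}\label{Eq:Invariants}
c_4=\beta^2-48a,\qquad c_6=-\beta^3+72\beta a-864b,\qquad 1728\Delta=c_4^3-c_6^2.
\end{equation}
We regard $u$ and $a$ as fixed and let $b$ vary, so that $c_4$ is fixed. When $p\nmid\Delta$, define $\theta_p(b)\in[0,\pi]$ by
$$
p+1-|E(\F_p)|=2\sqrt p\cos\theta_p(b).
$$
Let $d\mu_{ST}=(2/\pi)\sin^2\theta\,d\theta$ be the Sato--Tate measure on $[0,\pi]$. The following estimate is of the type proved in \cite{FKM}. We give a direct proof, with a constant that does not depend on $d$.

\begin{lem}\label{Lem:Deligne}
Let $\phi:[0,\pi]\to[0,1]$ be smooth with compact support in $(0,\pi)$, and put $\rho=\int\phi\,d\mu_{ST}$. Let $p\ge5$ be a prime with $p\nmid c_4$. For $b\in\F_p$, put $w(b)=\phi(\theta_p(b))$ if $p\nmid\Delta$, and $w(b)=0$ otherwise. Then for all $d\ge1$,
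$$
\|w-\rho\|_{U^d}\le C_\phi\,p^{-1/2^{d+1}},
$$
where $C_\phi$ depends only on $\phi$.
\end{lem}

\begin{proof}
By \eqref{Eq:Invariants}, the set $Z\subset\overline{\F}_p$ of zeros of the polynomial $b\mapsto\Delta$ has exactly two elements. For $n\ge1$, let $K_n(b)=S_n(\theta_p(b))$ if $b\in\F_p\setminus Z$, and $K_n(b)=0$ if $b\in\F_p\cap Z$. We first show that
\begin{equation}\label{Eq:Kn}
\|K_n\|_{U^d}\le3(n+1)p^{-1/2^{d+1}}.
\end{equation}

Fix a prime $\ell\ne p$. The first $\ell$-adic cohomology of the family \eqref{Eq:Curve}, normalized to have weight $0$, is a lisse sheaf $\LL_1$ of rank $2$ on $\mathbb A^1\setminus Z$. Its trace function is $2\cos\theta_p(b)$. We use three standard facts.
\begin{itemize}
\item Since $p\ge5$, the sheaf $\LL_1$ is tamely ramified at $Z\cup\{\infty\}$.
\item Since $c_4\ne0$ in $\F_p$, the fibres over $Z$ are nodal. So inertia at each point of $Z$ acts unipotently and nontrivially.
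\item Since the $j$-invariant $c_4^3/\Delta$ is not constant, the geometric monodromy group of $\LL_1$ is $\mathrm{SL}_2$; see \cite[\S3.5]{De}.
\end{itemize}
Consequently $\LL_n=\operatorname{Sym}^n\LL_1$ is tame, pure of weight $0$, geometrically irreducible, and ramified at both points of $Z$. It has rank $n+1$ and trace function $K_n$ on $\F_p\setminus Z$.

Call $h\in\F_p^d$ \emph{degenerate} if $\omega\cdot h\in Z-Z$ for some nonzero $\omega\in\{0,1\}^d$. As $|Z-Z|\le 3$, the proportion of degenerate $h$ is at most $3\cdot2^d/p$. Suppose that $h$ is not degenerate. Then the sheaf
$$
\mathcal G=\bigotimes_{\omega\ne0}[x\mapsto x+\omega\cdot h]^*\LL_n
$$
is unramified at the points of $Z$. Let $V$ be the complement in $\mathbb A^1$ of the set $\bigcup_\omega(Z-\omega\cdot h)$, which has at most $2^{d+1}$ points. Write $H^i_c$ for the compactly supported cohomology of $\LL_n\otimes\mathcal G$ on $V$ over $\overline{\F}_p$.

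We have $H_c^0=0$ because $V$ is an affine curve. The group $H_c^2$ is dual to the space of geometric homomorphisms $\LL_n\to\mathcal G^\vee$. A nonzero homomorphism would be injective, by irreducibility. This is impossible, since $\LL_n$ is ramified at $Z$ and $\mathcal G^\vee$ is not. So $H_c^2=0$. The Euler--Poincar\'e formula for tame sheaves now gives $\dim H_c^1\le2^{d+1}(n+1)^{2^d}$. By Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{De}, the eigenvalues of Frobenius on $H_c^1$ have modulus at most $\sqrt p$. The Grothendieck trace formula yields
$$
\Big|\sum_{x\in\F_p}\prod_{\omega\in\{0,1\}^d}K_n(x+\omega\cdot h)\Big|\le2^{d+1}(n+1)^{2^d}\sqrt p.
$$
For degenerate $h$ we use $|K_n|\le n+1$. Altogether,
$$
\|K_n\|_{U^d}^{2^d}\le(n+1)^{2^d}\left(\frac{2^{d+1}}{\sqrt p}+\frac{3\cdot2^d}{p}\right)\le(n+1)^{2^d}\frac{2^{d+2}}{\sqrt p}.
$$
This proves \eqref{Eq:Kn}, since $2^{(d+2)/2^d}<3$.

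The functions $S_n$ form an orthonormal basis of $L^2(\mu_{ST})$, so $\phi=\rho+\sum_{n\ge1}\alpha_nS_n$, where
$$
\alpha_n=\frac2\pi\int_0^\pi\phi(\theta)\sin\theta\,\sin((n+1)\theta)\,d\theta\ll_\phi n^{-3}.
$$
The series converges uniformly, and therefore
$$
w-\rho=\sum_{n\ge1}\alpha_nK_n-\rho\mathbf 1_{Z\cap\F_p}.
$$
The lemma follows from the triangle inequality, \eqref{Eq:Kn}, and the trivial bound $\|\mathbf 1_{Z\cap\F_p}\|_{U^d}\le(2/p)^{1/2^d}$.
\end{proof}

\subsection{Basic facts on Hecke characters}
Let $K$ be an imaginary quadratic field with discriminant $D$, ring of integers $\OO$, class number $h_K$ and quadratic character $\chi_D$. Let $k\ge 2$. Let $\psi$ be a primitive unitary Hecke character of $K$ of conductor $\mathfrak f$, with $\psi((\alpha))=(\alpha/|\alpha|)^{k-1}$ for $\alpha\equiv1\pmod{\mathfrak f}$. By a theorem of Hecke and Shimura \cite[Theorem 4.8.2]{Mi}, there is a cuspidal newform $f_\psi$ of weight $k$, level $|D|\,\mathrm N\mathfrak f$ and nebentypus $n\mapsto\chi_D(n)\psi((n))$ (for $n\ge 1$) such that
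\begin{equation}\label{Eq:CM}
\lambda_{f_\psi}(n)=\sum_{\substack{\mathrm N\fa=n\\ (\fa,\mathfrak f)=1}}\psi(\fa).
\end{equation}
For a given $K$, the form $f_\psi$ determines $\psi$ up to the action of $\operatorname{Gal}(K/\Q)$.

Given a large real number $z$, we put
\begin{equation}\label{Eq:Delta}
\delta_p=\frac1{8\log z}\quad\text{for } p\le\sqrt z,\qquad\qquad\delta_p=\frac14\quad\text{for }\sqrt z<p\le z.
\end{equation}
Suppose that $p\le z$ splits as $\fp\bar\fp$, and that $\psi(\fp)=e(x)$ and $\psi(\bar\fp)=e(-x)$. Let $\|x\|$ be the distance from $x$ to $\Z$. Then $\lambda_{f_\psi}(p^j)=S_j(2\pi\|x\|)$ by \eqref{Eq:CM}. If $j\ge 1$ and $p^j\le z$, then $j+1\le3\log z$, and $j=1$ when $p>\sqrt z$. In both cases $2\pi(j+1)\delta_p\le\pi$. Hence
\begin{equation}\label{Eq:Positive}
\|x\|<\delta_p\quad\Longrightarrow\quad\lambda_{f_\psi}(p^j)>0\ \text{ whenever }p^j\le z.
\end{equation}

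\begin{lem}\label{Lem:Field}
For large $z$ there is an imaginary quadratic field $K$, with $D\equiv1\pmod8$ and $|D|\le\exp(O(\sqrt z))$, in which every prime $p\le\sqrt z$ splits and at most $\pi(z)/2+O(1)$ of the primes in $(\sqrt z,z]$ split.
\end{lem}

\begin{proof}
Let $W=\prod_{p\le\sqrt z}p$. For $\sqrt z<p\le z$, the proportion of integers $1\le j\le z^2$ with $\big(\frac{1-8Wj}{p}\big)\ne-1$ is $1/2+O(1/p)$. Summing over $p$, we find a $j$ for which this happens for at most $\pi(z)/2+O(1)$ of these primes. The other primes in $(\sqrt z,z]$ are inert in $K=\Q(\sqrt{1-8Wj})$. Since $1-8Wj\equiv1\pmod{8W}$, we have $D\equiv1\pmod8$, and all primes dividing $W$ split.
\end{proof}

Now suppose that $D\le-7$, and let $q\nmid D$ be a prime. Let $I_q$ be the group of fractional ideals prime to $q$. Let $P_q$ be the subgroup generated by the ideals $(\alpha)$, where $\alpha\in\OO$ is congruent modulo $q\OO$ to a rational integer prime to $q$. The ring class group $C_q=I_q/P_q$ has order $h_K(q-\chi_D(q))$; see \cite[\S7]{Co}.

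\begin{lem}\label{Lem:Ring}
Let $D\le-7$, let $z\ge 2$, and let $\fa$ be an integral ideal with $\fa\ne\bar\fa$ and $\mathrm N\fa\le z^m$. Then $\fa\in P_q$ for at most $m$ primes $q>z$ not dividing $D$.
\end{lem}

\begin{proof}
We may assume that $\fa=(\alpha)$. The generator $\alpha$ is unique up to sign, and $\alpha-\bar\alpha=g\sqrt D$ for some $g\in\Z$. Here $g\ne0$ because $\fa\ne\bar\fa$, and $|g|\le|\alpha|\le z^{m/2}$. If $\fa\in P_q$, then $\alpha$ is congruent to a rational integer modulo $q\OO$, and so $q\mid g$.
\end{proof}

\section{Proof of Theorems \ref{Thm:Main}, \ref{Thm:Main2} and \ref{Thm:Main3}}

In each proof $z=(\log X)^{1+o(1)}$, and we write
$$
W=\prod_{p\le\sqrt z}p=\exp(O(\sqrt z)),\qquad\PP=\{p\text{ prime}:\sqrt z<p\le z\}.
$$

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Put $z=c\log X\log_3X$ and $B=\log X\log_3X/\log_2X$. Then $|\PP|\sim\pi(z)\sim cB$ and $W=e^{o(B)}$.

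We begin with the small primes. Choose $0\le u<W$ such that, for each $p\mid W$, we have $p\mid u$ if $\nu(p)=1$, while $Y^2+Y-u$ is irreducible modulo $p$ if $\nu(p)=-1$. This is possible because the map $Y\mapsto Y^2+Y$ on $\F_p$ is not injective, and hence not surjective. In both cases the polynomial is separable modulo $p$, so $\beta=1+4u$ is prime to $W$. We consider the equations \eqref{Eq:Curve} with
$$
W\mid a,\quad 1\le a\le\frac{X^{1/3}}{10},\qquad\qquad b=Wt,\quad1\le t\le T:=\left\lfloor\frac{X^{1/2}}{100W}\right\rfloor.
$$
By \eqref{Eq:Invariants} we have $|c_4|\le5X^{1/3}$ and $|c_6|\le9X^{1/2}$, so $|\Delta|\le X$. Modulo a prime $p\mid W$ the equation becomes $y^2+xy-ux^2=x^3$. This is a nodal cubic, and the tangents at the node are defined over $\F_p$ exactly when $\nu(p)=1$.

Call $a$ \emph{admissible} if no prime of $\PP$ divides $c_4$. Each $p\in\PP$ excludes one residue class of $a/W$. By inclusion--exclusion and Mertens' theorem, the number of admissible $a$ is
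\begin{equation}\label{Eq:CountA}
\frac{X^{1/3}}{10W}\prod_{p\in\PP}\left(1-\frac1p\right)+O\big(2^{\pi(z)}\big)\gg\frac{X^{1/3}}{W}.
\end{equation}
Fix an admissible $a$ and put $r=|c_4|$. All estimates below are uniform in $a$ and $\nu$. Since $c_4\equiv\beta^2\pmod W$, the integer $r$ is positive and has no prime factor up to $z$. It has at most $\log X$ prime factors, and $r\le T^{3/4}$. Let $v(t)$ be the indicator function of the condition $(c_4,c_6)=1$. As $(864W,r)=1$, the function $v$ has period $r$ and mean
$$
\bar v=\prod_{p\mid r}\left(1-\frac1p\right)\ge1-\frac{\log X}{z}\ge\frac12.
$$

Next we treat the primes of $\PP$. Since $c<1/\log4$, we have $e^{-1/(2c)}<1/2$. So we can fix a smooth function $\phi_1:[0,\pi]\to[0,1]$, compactly supported in $(0,\pi/2)$, such that $\rho=\int\phi_1\,d\mu_{ST}$ satisfies
\begin{equation}\label{Eq:Rho}
c\log(1/\rho)<\frac12.
\end{equation}
The function $\phi_{-1}(\theta)=\phi_1(\pi-\theta)$ has the same integral. For $p\in\PP$, let $w_p(t)=\phi_{\nu(p)}(\theta_p(Wt))$ if $p\nmid\Delta$, and $w_p(t)=0$ otherwise. Since $W$ is a unit modulo $p$, Lemma \ref{Lem:Deligne} gives
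$$
\|w_p-\rho\|_{U^d}\ll_c p^{-1/2^{d+1}}\qquad\text{uniformly for }d\ge1.
$$
The case $d=1$ shows that the mean of $w_p$ is $\rho_p=\rho+O_c(p^{-1/4})$. By the triangle inequality, \eqref{Eq:Uniform} holds with a constant $C$ depending only on $c$. Moreover,
$$
\prod_{p\in\PP}\rho_p=\exp\big(-(c\log(1/\rho)+o(1))B\big).
$$

Fix $\kappa$ with $2c<\kappa<1/\log2$. As $\log T\sim\frac12\log X$, we have $z\le\kappa\log T\log_3T$, so Proposition \ref{Prop:Indep} applies. Its error term is $O(e^{-AB})$ for every fixed $A$, and is therefore negligible. Since $0\le v\prod_pw_p\le1$, there are at least $T\exp(-(c\log(1/\rho)+o(1))B)$ values of $t$ with $v(t)\prod_pw_p(t)>0$. Summing over $a$ and using \eqref{Eq:CountA}, we obtain at least
\begin{equation}\label{Eq:Pairs}
X^{5/6}\exp\big(-(c\log(1/\rho)+o(1))B\big)
\end{equation}
pairs $(a,b)$ for which
$$
(c_4,c_6)=1,\qquad\text{and}\qquad p\nmid\Delta,\ \ \nu(p)\cos\theta_p(b)>0\quad\text{for all }p\in\PP.
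$$

Take such a pair. Then $\Delta\ne0$, and $(c_4,\Delta)=1$ by \eqref{Eq:Invariants}. Hence \eqref{Eq:Curve} is a global minimal equation of a semistable elliptic curve $E$; see \cite[Chapter VII]{Si}. Its conductor $N=\prod_{p\mid\Delta}p$ is squarefree and at most $X$. By the modularity theorem \cite{Wi,TW}, the curve $E$ has the same $L$-function as some $f\in\HH_2^*(N)$. At a prime $p\mid W$ the reduction is multiplicative, and it is split exactly when $\nu(p)=1$. Thus
$$
\lambda_f(p^j)=\nu(p)^jp^{-j/2}\qquad(p\mid W,\ j\ge1).
$$
For $p\in\PP$ we have $\nu(p)\lambda_f(p)=2\nu(p)\cos\theta_p(b)>0$ and $p^2>z$. By multiplicativity, $\nu(n)\lambda_f(n)>0$ for all $n\le z$.

It remains to count the forms. Distinct pairs $(a,b)$ give distinct pairs $(c_4,c_6)$. The equations are minimal, so the curves are pairwise non-isomorphic over $\Q$. Curves with the same newform are isogenous \cite{Fa}, and an isogeny class over $\Q$ contains at most $8$ curves \cite{Ke}. The required count now follows from \eqref{Eq:Rho} and \eqref{Eq:Pairs}. For the last assertion of the theorem, take $\nu=1$ and note that $W\le N\le X$.
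\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Put $z=c\log X\log_2X$, so that $\pi(z)\sim c\log X$. Let $K$ be the field given by Lemma \ref{Lem:Field}. Then $D\le-7$ is odd, the units of $\OO$ are $\pm1$, and $|D|=X^{o(1)}$.

Through the isomorphism $\OO/\sqrt D\,\OO\simeq\Z/D\Z$, we view $\chi_D$ as a primitive character of $\OO$ modulo $\sqrt D$. Since $\chi_D(-1)=-1$ and $k$ is even, the formula
$$
\psi_0((\alpha))=\chi_D\big(\alpha\bmod\sqrt D\big)\left(\frac{\alpha}{|\alpha|}\right)^{k-1}
$$
defines a character on the principal ideals prime to $D$. We extend it to a unitary character $\psi_0$ on all ideals prime to $D$.

Let $Q=X^{1/2}/|D|$, let $\mathcal Q$ be the set of primes in $(Q/2,Q]$, and put $R=|\mathcal Q|=X^{1/2-o(1)}$. These primes exceed both $z$ and $|D|$. For $q\in\mathcal Q$ and a character $\xi$ of $C_q$, let $\psi$ be the primitive Hecke character inducing $\psi_0\xi$. Its conductor is divisible by $\sqrt D$ and divides $q\sqrt D$. Also $\psi((n))=\chi_D(n)$ for positive integers $n$ prime to $qD$. Therefore $f_\psi$ has weight $k$, trivial nebentypus, and level at most $D^2q^2\le X$.

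Let $\mathcal S$ be the set of primes $p\le z$ that split in $K$. For each $p\in\mathcal S$, fix a prime $\fp$ above $p$ and write $\psi(\fp)=e(x_p)$. Since $\psi((p))=1$, we have $\psi(\bar\fp)=e(-x_p)$. Call the pair $(q,\xi)$ \emph{good} if $\|x_p\|<\delta_p$ for all $p\in\mathcal S$, where $\delta_p$ is given by \eqref{Eq:Delta}. A prime $p\le z$ outside $\mathcal S$ has $p^2>z$, and $\lambda_{f_\psi}(p)=0$ by \eqref{Eq:CM}. So \eqref{Eq:Positive} and multiplicativity show that $n_{f_\psi}>z$ for every good pair.

To count good pairs we use the functions
$$
\Lambda_p(x)=\max\left(0,1-\frac{\|x\|}{\delta_p}\right)=\sum_{m\in\Z}\gamma_p(m)e(mx).
$$
Their Fourier coefficients satisfy
\begin{equation}\label{Eq:Fejer}
\gamma_p(0)=\delta_p,\qquad0\le\gamma_p(m)\le\frac1{\delta_pm^2}\quad(m\ne0),\qquad\sum_{m\in\Z}\gamma_p(m)=1.
\end{equation}
For $\mm=(m_p)\in\Z^{\mathcal S}$, put
$$
\gamma(\mm)=\prod_{p\in\mathcal S}\gamma_p(m_p),\qquad\fa_\mm=\prod_{m_p>0}\fp^{m_p}\prod_{m_p<0}\bar\fp^{\,|m_p|}.
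$$
Then $\prod_pe(m_px_p)=\psi_0(\fa_\mm)\xi(\fa_\mm)$. By orthogonality of the characters of $C_q$,
$$
\Sigma_q:=\E_\xi\prod_{p\in\mathcal S}\Lambda_p(x_p)=\sum_{\mm:\ \fa_\mm\in P_q}\gamma(\mm)\psi_0(\fa_\mm).
$$
By Lemma \ref{Lem:Field}, the term $\mm=\mathbf 0$ contributes
$$
M:=\prod_{p\in\mathcal S}\delta_p\gg 2^{-\pi(z)}(8\log z)^{-\pi(\sqrt z)}=X^{-c\log2+o(1)}.
$$
If $\mm\ne\mathbf 0$, then $\fa_\mm\ne\bar\fa_\mm$. By Lemma \ref{Lem:Ring}, the ideal $\fa_\mm$ then lies in $P_q$ for at most
$$
\min\Big(R,\sum_p|m_p|\Big)\le\sum_p\min(R,|m_p|)
$$
primes $q\in\mathcal Q$. Using \eqref{Eq:Fejer}, we deduce that
$$
\sum_{q\in\mathcal Q}|\Sigma_q-M|\le\sum_{p\in\mathcal S}\sum_{m\in\Z}\gamma_p(m)\min(R,|m|)\ll\sum_{p\in\mathcal S}\frac{\log R}{\delta_p}\ll z\log X.
$$
This bound does not depend on $k$. It is $o(RM)$, because $c\log2<1/2$. Since $|C_q|\ge q-1$, the number of good pairs is at least
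$$
\sum_{q\in\mathcal Q}|C_q|\,\Sigma_q\gg QRM\ge X^{1-c\log2-o(1)}.
$$

We discard the pairs for which $\xi$ is trivial on principal ideals. There are $h_KR\le X^{1/2+o(1)}$ of them. For every other pair, $\psi$ is ramified above $q$, so $\psi$ determines $(q,\xi)$. Each newform comes from at most two characters $\psi$. As $1-c\log2>1/2$, we obtain at least $X^{1/2}$ forms. The last assertion of the theorem follows on taking $X=k^\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main3}]
Put $z=c\log X\log_2X$ and $Q=X^{1/2}/(2W)$. Let $\chi_0$ be the real primitive character of conductor $2W$. For each $p\in\PP$, choose $\nu_p=\pm1$ with $\nu_p\chi_0(p)\lambda_f(p)\ge0$.

If $m>1$ is a product of distinct primes of $\PP$, then $\big(\frac{4m}{\cdot}\big)$ is a non-principal character modulo $4m$, and $\log m\ll z$. The zero-free half-plane and the explicit formula give
$$
\sum_{z<q\le Q}\left(\frac mq\right)\log q\ll_\Theta Q^\Theta z^2,
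$$
where $q$ runs over primes. Expanding the product, we get
$$
\sum_{z<q\le Q}\log q\prod_{p\in\PP}\left(1+\nu_p\left(\frac pq\right)\right)=(1+o(1))Q+O_\Theta\big(2^{\pi(z)}Q^\Theta z^2\big).
$$
This is positive, since $2^{\pi(z)}=X^{c\log2+o(1)}$ and $c\log2<(1-\Theta)/2$. Hence some prime $q\in(z,Q]$ satisfies $\big(\frac pq\big)=\nu_p$ for all $p\in\PP$.

The character $\chi=\chi_0\big(\frac\cdot q\big)$ is real and primitive of conductor $2Wq$. So $g=f\otimes\chi$ is a newform of level $(2Wq)^2\le X$ with trivial nebentypus, and $\lambda_g=\chi\lambda_f$. An integer $1<n\le z$ either shares a factor with $W$, in which case $\lambda_g(n)=0$, or belongs to $\PP$, in which case $\lambda_g(n)\ge0$. Therefore $n_g>z$.
\end{proof}

\begin{rem}\label{Rem:Three}
For infinitely many odd $k$, there is a newform $f$ of weight $k$, level $3$ and nebentypus $\chi_{-3}$, with real coefficients, such that
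$$
n_f\ge\left(\frac1{\log2}-o(1)\right)\log k\log_2k.
$$
To see this, take $K=\Q(\sqrt{-3})$ and $\psi((\alpha))=(\alpha/|\alpha|)^{12j}$ with $j\ge1$, so that $k=12j+1$. By \eqref{Eq:CM}, the form $f=f_\psi$ has real coefficients, $\lambda_f(3^i)=1$, and $\lambda_f(p^i)\in\{0,1\}$ for $p\equiv2\pmod3$. For $p\equiv1\pmod3$ we have $\psi(\fp)=e(jx_p)$, where $x_p$ does not depend on $j$. Given a large $z$, Dirichlet's box principle provides an integer
$$
1\le j\le\prod_{\substack{p\le z\\ p\equiv1\ (\mathrm{mod}\ 3)}}\lceil1/\delta_p\rceil=2^{(1+o(1))\pi(z)}
$$
with $\|jx_p\|<\delta_p$ for all primes in the product. Then $n_f>z$ by \eqref{Eq:Positive}, while $\log k\le(\log2+o(1))z/\log z$. Each $n_f$ is finite by Landau's theorem, because $L(s,f)$ is entire and its Dirichlet series diverges at $s=0$. So $k\to\infty$ as $z\to\infty$, and the claim follows.
\end{rem}

\end{document}
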